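\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Bohr inequalities near the boundary]
{Bohr inequalities near the boundary and Littlewood's problem on unimodular polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30B10, 42A05; Secondary: 30H05, 43A46}
\keywords{Bohr's inequality, majorant function, unimodular polynomial, merit factor, Sidon constant, Fej\'er sum}

\begin{abstract}
For every $\epsilon>0$, the following estimates are proved:
\begin{enumerate}
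\item[(i)] there are polynomials $P$ of degree $N-1$, with coefficients of modulus one, such that $\|P\|_4^4-\|P\|_2^4=O(N^{4/3+\epsilon})$;
\item[(ii)] the Sidon constant of $\{0,\dots,N-1\}$ is $\sqrt N-O(N^{-1/6+\epsilon})$;
\item[(iii)] the best constant in Bohr's inequality at radius $r$ is $(1-r^2)^{-1/2}-O((1-r)^{1/10-\epsilon})$ as $r\to1$.
\end{enumerate}
The first estimate lowers the classical order $N^{3/2}$ in a problem of Littlewood and answers a question of Schmidt. The other two replace logarithmically growing error terms of Bombieri and Bourgain by terms which tend to zero. The proofs combine the extremal functions of Bohr's inequality with Fej\'er sums along a truncated shift.
\end{abstract}
\maketitle

\section*{Introduction}

For $0\le r<1$, let $\fm(r)$ be the supremum of $\sum_{k\ge0}|a_k|r^k$ over all analytic functions $f(z)=\sum_{k\ge 0}a_kz^k$ on the unit disc with $\|f\|_\infty\le1$. Bohr's theorem \cite{B} says that $\fm(r)=1$ for $r\le1/3$, and Bombieri \cite{Bo} computed $\fm(r)$ for $r\le1/\sqrt2$. The Cauchy--Schwarz inequality gives $\fm(r)\le(1-r^2)^{-1/2}$. Following a question raised in \cite{PPS}, Bombieri and Bourgain \cite{BB1} proved that
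\[
0<\frac1{\sqrt{1-r^2}}-\fm(r)\le C_\epsilon\Big(\log\frac1{1-r}\Big)^{3/2+\epsilon}
\]
as $r\to1$. We refer to \cite{AAP} for a survey.

Three older problems are of the same kind. Call a polynomial \emph{unimodular of length $N$} if it has degree $N-1$ and all its coefficients have modulus one. Littlewood \cite{L} asked how slowly $\|P\|_4^4-N^2$ can grow for such polynomials, and obtained the order $N^{3/2}$ with quadratic phases. Schmidt \cite{S} showed that $(\|P\|_4^4-N^2)/N^{3/2}$ tends to $2/\pi$ for Littlewood's polynomials and to $4/\pi^2$ for those built from Frank sequences. He asked whether any sequence of unimodular polynomials does better. For the $L^1$ norm, Newman \cite{N} found unimodular polynomials with $\|P\|_1\ge\sqrt N-C$. Finally, Bohr's problem for polynomials at $r=1$ asks for the Sidon constant
\[
S(N):=\sup\Big\{\sum_{k=0}^{N-1}|a_k|:\ \Big\|\sum_{k=0}^{N-1}a_kz^k\Big\|_\infty\le1\Big\}\le\sqrt N .
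\]
Beller and Newman \cite{BN} proved that $S(N)\sim\sqrt N$, and Bombieri and Bourgain \cite{BB2} bounded $\sqrt N-S(N)$ by a power of $\log N$.

In this paper we gain a power in each of these problems. For every $\epsilon>0$ and every $N$, we construct a unimodular polynomial of length $N$ with
\[
\|P\|_4^4\le N^2+C_\epsilon N^{4/3+\epsilon},\qquad
\|P\|_1\ge\sqrt N-C_\epsilon N^{-1/6+\epsilon}.
\]
This settles Schmidt's question. We also prove that
\[
S(N)\ge\sqrt N-C_\epsilon N^{-1/6+\epsilon},\qquad
\fm(r)\ge\frac1{\sqrt{1-r^2}}-C_\epsilon(1-r)^{1/10-\epsilon}.
\]
Thus $S(N)$ and $\fm(r)$ are determined up to an additive error tending to zero. We do not claim that these exponents are optimal, and the exact orders of the errors remain open.

The common obstacle is the edge of the spectrum. Cutting off a quadratic phase, sharply or smoothly, costs as much as spoiling about $\sqrt N$ coefficients. Our way around it has some resemblance to Popescu's paper \cite{Po}, where Bohr's inequality is derived from Fej\'er's inequality, read as a statement about nilpotent shifts as in \cite{HH}. We use extremal objects, instead of inequalities. The M\"obius functions, which are extremal for Bohr's inequality, repair the modulus at the edge. The error which this creates on the Fourier side is then carried along a truncated shift with Fej\'er weights, and becomes almost entirely a change of phase.

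Quadratic and more general stationary phases are the basis of \cite{L}, \cite{N}, \cite{K}, \cite{BB1} and \cite{BB2}. The idea of tapering first and restoring the modulus afterwards is due to K\"orner \cite{Ko} and Kahane \cite{K}, whose corrections are random. Phase corrections which reduce the edge ripple of a chirp are also used in radar design \cite{CP}.

In Section 1, we collect some facts about the free Schr\"odinger group and introduce the Fej\'er sums. In Section 2, we construct a function on the line which has the same modulus as its Fourier transform, this modulus being arbitrarily close in $L^2$ to the indicator of a half-line. In Section 3, we sample it and obtain the unimodular polynomials. The two Bohr type inequalities are proved in Section 4.

\section{Wave packets and Fej\'er sums}

Throughout, $0<\epsilon<1/100$ is fixed, $L$ is a large integer, and
\[
R:=L^{3\epsilon},\qquad \Lambda:=L^2R,\qquad D:=L^\epsilon\Lambda,\qquad X:=L^{1+2\epsilon}D=L^{3+6\epsilon}.
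\]
We write $u\lesssim v$ if $|u|\le Cv$, where $C$ may depend only on $\epsilon$ and on the orders of the derivatives and moments involved. We write $u\lessapprox v$ if $u\lesssim L^{C\epsilon}v$ with an absolute constant $C$. A number is \emph{negligible} if it is $O(L^{-p})$ for every $p$. A function is negligible on a set if it and each of its derivatives are $O(L^{-p}(1+|x|)^{-p})$ there, for every $p$.

Put $e(t):=e^{2\pi it}$, $c(x):=e(x^2/2)$, and $\widehat f(\xi):=\int f(x)e(-x\xi)\,dx$. Let $U$ be the Fourier multiplier with symbol $e(-\xi^2/2)$. It acts on Schwartz functions and tempered distributions, is unitary on $L^2(\RR)$, and commutes with translations and reflections. Moreover, $U1=1$ and $U\bar f=\overline{U^{-1}f}$. For a Schwartz function $f$ and $m\ge1$, we have
\begin{equation}\label{kernel}
U^mf(x)=\frac{e(-1/8)}{\sqrt m}\int e\Big(\frac{(x-y)^2}{2m}\Big)f(y)\,dy .
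\end{equation}
In particular,
\begin{equation}\label{chirp}
\widehat{cf}=e(1/8)\,\bar c\,Uf\qquad\text{and}\qquad\|Uf\|_\infty\le\|f\|_1 .
\end{equation}
With $\partial:=(2\pi i)^{-1}d/dx$, taking Fourier transforms gives
\begin{equation}\label{galileo}
\begin{split}
U^m\big(e(k\,\cdot)f\big)(x)&=e(kx-mk^2/2)\,(U^mf)(x-mk),\\
xU^mf&=U^m(x+m\partial)f .
\end{split}
\end{equation}

We say that a Schwartz function $f$, depending on $L$, is \emph{located at} $(x_0,k_0)$ if $g(x):=e(-k_0x)f(x+x_0)$ satisfies
\[
\|x^p\partial^qg\|_2\lesssim\Lambda^{C+p+q}\qquad\text{for all }p,q\ge0,
\]
with an absolute constant $C$.

\begin{lemma}\label{packets}
Let $f$ be located at $(x_0,k_0)$, where $|x_0|,|k_0|\le X$. Then:
\begin{enumerate}
\item[(i)] $f$ is negligible on $\{|x-x_0|\ge D/3\}$, and $\|f^{(q)}\|_\infty\lesssim\Lambda^{C}(|k_0|+\Lambda)^q$ with $C$ absolute;
\item[(ii)] $\bar f$ is located at $(x_0,-k_0)$, and $Uf$ at $(x_0+k_0,k_0)$;
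\item[(iii)] if $f_1$ is located at $(x_0,k_1)$, then $ff_1$ is located at $(x_0,k_0+k_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Sobolev's inequality, the defining estimates hold also in the supremum norm, with $C+1$ in place of $C$. Since $\Lambda/D=L^{-\epsilon}$ and $p$ is arbitrary, this gives (i). Together with Leibniz's rule, it gives (iii). The first part of (ii) is clear, and the second follows from \eqref{galileo}.
\end{proof}

By \eqref{chirp}, the equation $Uf=\bar f$ forces $cf$ and its Fourier transform to have the same modulus. The next lemma turns any $h$ into a solution of this equation by adding terms which are almost purely imaginary.

\begin{lemma}\label{fejer}
Let $h$ be a Schwartz function and $\ell\ge1$ an integer. Put $\alpha_m:=(-1)^m(1-m/\ell)$ and
\[
V_m:=\alpha_mU^mh+\alpha_{m-1}\overline{U^mh},\qquad 1\le m\le\ell .
\]
Then $V:=h+\sum_{m=1}^\ell V_m$ satisfies $UV=\overline V$, and
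\[
|V_m|\le2|U^mh|,\qquad \re V_m=\frac{(-1)^{m+1}}{\ell}\re U^mh .
\]
\end{lemma}

\begin{proof}
Since $\alpha_0=1$ and $\alpha_\ell=0$, we have
\[
V=\sum_{m=0}^{\ell-1}\alpha_m\big(U^mh+\overline{U^{m+1}h}\big).
\]
The operator $U$ maps each bracket to $U^{m+1}h+\overline{U^mh}$, which is its conjugate. The other assertions follow from $|\alpha_m|\le1$ and $\alpha_m+\alpha_{m-1}=(-1)^{m+1}/\ell$.
\end{proof}

In our application the functions $U^mh$ have essentially disjoint supports, so $U$ acts on them as a shift. The real part of $\sum V_m$ then carries a fraction $O(\ell^{-2})$ of its squared norm. This is the order of the gap $1-\cos\frac{\pi}{\ell+1}$ in the inequalities of Fej\'er and Haagerup--de la Harpe.

\section{Flat chirps on the half-line}

We begin with a smooth step which solves $Uw=\bar w$ exactly. Put $K:=L^{2\epsilon}$, $\zeta:=K^2-i/2$, and
\[
\gamma(x):=\zeta^{-1/2}e^{-\pi(x-R)^2/\zeta},\qquad w(x):=\int_{-\infty}^x\gamma(y)\,dy .
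\]
We denote the indicator of $[0,\infty)$ by $\one_+$.

\begin{lemma}\label{step}
We have $Uw=\bar w$ and $\|w^{(p)}\|_\infty\lesssim1$ for $p\ge0$. The function $w$ is negligible on $(-\infty,1]$, and $1-w$ is negligible on $[2R-1,\infty)$. Moreover,
\begin{equation}\label{hyp}
|w|<1\quad\text{and}\quad |w'|\lesssim1-|w|^2\qquad\text{on }[0,2R].
\end{equation}
\end{lemma}

\begin{proof}
Since $\widehat\gamma(\xi)=e(-R\xi)e^{-\pi\zeta\xi^2}$ and $\zeta+i=\bar\zeta$, we have $\int\gamma=1$ and $U\gamma=\bar\gamma$. As $w=\gamma*\one_+$, it follows that $Uw=\bar w$. The function $|\gamma|$ is a Gaussian centered at $R$, of width comparable to $K=RL^{-\epsilon}$ and of integral $1+o(1)$. This gives the derivative bounds and the negligibility statements. It also gives \eqref{hyp} for $x\le R$, where $|w|\le\frac12+o(1)$.

Let $R\le x\le2R$ and $\tau:=\int_x^\infty|\gamma|\le\frac12+o(1)$. Since $R\le K^2$, the function $|\gamma|$ changes by a bounded factor on $[x,x+1]$. Hence $|\gamma(x)|\lesssim\tau$. The interval $[3R,\infty)$ contributes $o(\tau)$ to $\tau$, and on $[R,3R]$ we have $\arg\gamma=O(R^2/K^4)=o(1)$. Therefore $\re(1-w(x))=(1+o(1))\tau$ and $|1-w(x)|\le\tau$. For large $L$ we obtain
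\[
1-|w(x)|^2=2\re(1-w(x))-|1-w(x)|^2\ge\tau ,
\]
which proves \eqref{hyp}.
\end{proof}

Next we raise the modulus of $w$ to one. Let $B(x):=e(Dx+Lx^2/2)$. On $[0,2R]$, the function
\begin{equation}\label{mobius}
\frac{w+B}{1+\bar wB}=w+\sum_{j=1}^\infty(1-|w|^2)(-\bar w)^{j-1}B^j
\end{equation}
is unimodular. Choose a smooth function $0\le\chi\le1$, supported in $[1/L,2R]$ and equal to one on $[2/L,2R-1]$, with $\int|\chi'|=2$ and $\chi^{(p)}\lesssim L^p$. For $1\le j\le L$, define
\[
a_j:=\chi\,(1-|w|^2)(-\bar w)^{j-1},\qquad h_j:=a_jB^j,\qquad b_0:=w+\sum_{j=1}^Lh_j .
\]

\begin{lemma}\label{patch}
We have
\begin{equation}\label{amp}
\|a_j\|_\infty\lesssim1/j,\qquad\|a_j'\|_1\lesssim R/j,\qquad\|a_j^{(p)}\|_\infty\lesssim L^p .
\end{equation}
The function $b_0$ is negligible on $(-\infty,1/L]$, and $b_0-1$ is negligible on $[2R-1,\infty)$. Moreover, $\|b_0\|_\infty\lesssim1$ and $\big\||b_0|-\one_+\big\|_2^2\lesssim R/L$.
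\end{lemma}

\begin{proof}
Write $s=|w|$ on $[0,2R]$. Then $(1-s^2)s^{j-1}\le2/j$. By \eqref{hyp}, the derivative of $(1-|w|^2)\bar w^{j-1}$ is
\[
\lesssim(1-s^2)s^j+(j-1)(1-s^2)^2s^{j-2}\lesssim1/j .
\]
This proves the first two estimates in \eqref{amp}, and the third follows from Leibniz's rule. The negligibility statements follow from Lemma \ref{step}. Also $\sum_j|h_j|\le2$, so $b_0$ is bounded.

It remains to estimate $|b_0|-1$ on $[2/L,2R-1]$. There $b_0$ differs from \eqref{mobius} by a geometric tail, whose squared modulus is
\[
(1-s^2)s^{2L}\,\Pi(w,B)\le\frac1L\,\Pi(w,B),\qquad
\Pi(z,\lambda):=\frac{1-|z|^2}{|1+\bar z\lambda|^2}.
\]
By \eqref{hyp}, the derivative of $x\mapsto\log\Pi(w(x),\lambda)$ is bounded uniformly in $|\lambda|=1$. So, on an interval $I\subset[0,2R]$ of length at most one, we may replace $w$ by one of its values at the cost of a constant factor. The Poisson kernel $\Pi(z,\cdot)$ has mean one on the circle, and the derivative of $Dx+Lx^2/2$ lies in $[D,2D]$. A change of variable gives $\int_I\Pi(w,B)\,dx\lesssim1$. Summing over $O(R)$ intervals finishes the proof.
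\end{proof}

The following theorem is the main step of the paper. Its last part is needed only for the $L^4$ estimate.

\begin{theorem}\label{corner}
There is a smooth function $b$ on $\RR$ such that:
\begin{enumerate}
\item[(i)] $Ub=\bar b$;
\item[(ii)] $b$ is negligible on $(-\infty,1/L]$, and $b-1$ is negligible on $[X,\infty)$;
\item[(iii)] $\|b^{(p)}\|_\infty\lesssim X^p$ for $p\ge0$;
\item[(iv)] $\big\||b|-\one_+\big\|_2^2\lessapprox1/L$;
\item[(v)] there is a function $b^\sharp$, equal to one on $(X,\infty)$, with $|b^\sharp|=\one_+$ and $\|b^\sharp-b\|_2^2\lessapprox1/L$;
\item[(vi)] $b^\sharp-b=E_1+E_2$, where $\|E_2\|_1\lessapprox1$, $E_1$ is a Schwartz function, $\|UE_1\|_\infty\lessapprox1$, and $UE_1$ is negligible outside $[-X,X]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h_{j,m}:=U^mh_j$. For $m\ge1$, the phase in the integral \eqref{kernel} for $h_{j,m}$ has second derivative at least $jL$. Unitarity, van der Corput's second derivative estimate and \eqref{amp} give
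\begin{equation}\label{size}
\|h_{j,m}\|_2\lesssim\frac{R^{1/2}}j,\qquad
\|h_{j,m}\|_\infty\lesssim\frac{R}{j\sqrt{jmL}} .
\end{equation}
Write $h_j=e(jDx)g_j$. The function $g_j=a_je(jLx^2/2)$ is supported in $[0,2R]$ and satisfies $g_j^{(q)}\lesssim(jLR)^q$. If $1\le jm\le L$, then
\[
\|x^p\partial^qU^mg_j\|_2=\|(x+m\partial)^p\partial^qg_j\|_2
\lesssim R^{1/2}(jmLR)^{p}(jLR)^q\le\Lambda^{1+p+q}.
\]
By \eqref{galileo}, $h_{j,m}$ is therefore located at $(jmD,jD)$.

Apply Lemma \ref{fejer} to $h_j$ with $\ell=\lfloor L/j\rfloor\ge L/(2j)$, and denote the resulting functions by $V_{j,m}$. Define
\[
t_n:=\sum_{jm=n}V_{j,m}\quad(1\le n\le L),\qquad b:=b_0+\sum_{n=1}^Lt_n .
\]
Lemmas \ref{fejer} and \ref{step} give (i). Each $n\le L$ has $O(L^\epsilon)$ divisors, so \eqref{size} and Lemma \ref{fejer} imply
\begin{equation}\label{tn}
\|t_n\|_2\lessapprox1,\qquad
\|t_n\|_\infty\lesssim\frac{L^{4\epsilon}}{\sqrt{nL}},\qquad
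\|\re t_n\|_2\lessapprox\frac1L .
\end{equation}
By Lemma \ref{packets}, $t_n$ is negligible outside $I_n:=[nD-D/3,\,nD+D/3]$. These intervals are disjoint and lie in $(2R,X)$. Hence, up to negligible terms,
\begin{equation}\label{shape}
b=1+t_n\ \text{ on }I_n,\qquad b=b_0\ \text{ outside }\textstyle\bigcup_nI_n .
\end{equation}
This proves (ii) and shows that $\|b\|_\infty\lesssim1$. Lemma \ref{packets} and \eqref{amp} also give $\|b^{(q)}\|_\infty\lesssim L^C(LD)^q$ for all $q$, with $C$ absolute. Part (iii) now follows from the Landau--Kolmogorov inequality
$\|b^{(p)}\|_\infty\lesssim\|b\|_\infty^{1-p/q}\|b^{(q)}\|_\infty^{p/q}$, with $q>\max(p,C/\epsilon)$.

For every complex number $t$, we have $\re t\le|1+t|-1\le\re t+|t|^2/2$. By \eqref{tn},
\[
\sum_{n=1}^L\big\||1+t_n|-1\big\|_2^2
\lesssim\sum_{n=1}^L\big(\|\re t_n\|_2^2+\|t_n\|_\infty^2\|t_n\|_2^2\big)
\lessapprox\sum_{n=1}^L\Big(\frac1{L^2}+\frac1{nL}\Big)\lessapprox\frac1L .
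\]
Together with \eqref{shape} and Lemma \ref{patch}, this proves (iv).

Let $b^\sharp$ be $0$ on $(-\infty,0)$, $b/|b|$ on $[0,X]$ (with value $1$ at the zeros of $b$), and $1$ on $(X,\infty)$. Then (v) follows from (ii) and (iv). For $|t|\le1/2$, Taylor's formula gives
\[
\frac{1+t}{|1+t|}-(1+t)=-\re t+Q(t)+O(|t|^3),
\]
where $Q$ is a fixed quadratic form in $t$ and $\bar t$. Put
\[
E_1:=\sum_{n=1}^L\big(-\re t_n+Q(t_n)\big),\qquad E_2:=b^\sharp-b-E_1 .
\]
By \eqref{shape}, $E_2$ is $O(1)$ on $[0,2R]$ and, up to negligible terms, is $O(|t_n|^3)$ on $I_n$ and zero elsewhere. Thus $\|E_2\|_1\lessapprox1+\sum_{n\le L}(nL)^{-1/2}\lesssim1$.

We have $2U\re h_{j,m}=h_{j,m+1}+\overline{h_{j,m-1}}$, which is $O(R/j)$ by \eqref{amp} and \eqref{size}. Hence $\|U\re V_{j,m}\|_\infty\lesssim R/L$, and the sum of these bounds over $jm\le L$ is $\lessapprox1$.

Finally, $Q(t_n)$ is a combination, with bounded coefficients, of the products $\phi\phi'$, where $\phi$ is $h_{j,m}$ or its conjugate, $\phi'$ is $h_{j',m'}$ or its conjugate, and $jm=j'm'=n$. By \eqref{chirp} and \eqref{size},
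\[
\|U(\phi\phi')\|_\infty\le\|\phi\|_2\|\phi'\|_2\lesssim\frac R{jj'} .
\]
By Lemma \ref{packets}, $U(\phi\phi')$ is negligible at distance $\ge D/3$ from $(n\pm j\pm j')D$, where the signs record the conjugations. Once $x$, $j$, $j'$ and the signs are fixed, at most one $n$ gives a contribution at $x$ which is not negligible. Summing over $j$ and $j'$, we get $\|U\sum_nQ(t_n)\|_\infty\lesssim R(\log L)^2$. All the terms of $UE_1$ are located at points with $|x_0|\le3LD$, so $UE_1$ is negligible outside $[-X,X]$. This proves (vi).
\end{proof}

\section{Flat polynomials with unimodular coefficients}

We identify the circle $\TT$ with $[0,1)$ through $z=e(\theta)$. Let $N$ be a large integer and put
\begin{equation}\label{choice}
A:=\sqrt N,\qquad L:=\lfloor A^{1/(3+7\epsilon)}\rfloor .
\end{equation}
Then $X\le AL^{-\epsilon}$ and $1/L\lessapprox N^{-1/6}$. As $\epsilon$ is arbitrary, a bound with $\lessapprox$ suffices in each of the theorems below. Bounded values of $N$ are absorbed in the constants.

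\begin{theorem}\label{flat}
For every $\epsilon>0$ and $N\ge1$, there is a unimodular polynomial $P$ of length $N$ such that
\[
\big\||P|-\sqrt N\big\|_2^2\le C_\epsilon N^{1/3+\epsilon}
\qquad\text{and}\qquad\|P\|_\infty\le C_\epsilon N^{1/2+\epsilon}.
\]
\end{theorem}

\begin{proof}
Write $f^\vee(x):=f(A-x)$ and, with the notation of Theorem \ref{corner}, set
\[
\beta:=b+b^\vee-1,\qquad\beta^\sharp:=b^\sharp+(b^\sharp)^\vee-1 .
\]
Then $\beta$ is a Schwartz function, negligible outside $(1/L,A-1/L)$, and $U\beta=\bar\beta$. Since $2X<A$, the modulus of $\beta^\sharp$ is the indicator of $[0,A]$. Also $\|\beta^\s harp-\beta\|_2^2\lessapprox1/L$.

For $0<\alpha<1$, put $x_n:=(n+\alpha)/A$. Every integrable function $\phi\ge0$ satisfies
\begin{equation}\label{average}
\int_0^1\sum_{n\in\ZZ}\phi(x_n)\,d\alpha=A\int_\RR\phi .
\end{equation}
By Markov's inequality, we can fix $\alpha$ so that
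\begin{equation}\label{samples}
\sum_n|(\beta^\sharp-\beta)(x_n)|^2\lessapprox\frac AL,\qquad
\sum_n|(E_2+E_2^\vee)(x_n)|\lessapprox A .
\end{equation}
For a function $f$ on the line, define
\[
P_f(\theta):=e(1/8)\sum_{n\in\ZZ}\overline{c(x_n)f(x_n)}\,e(n\theta).
\]
Then $P:=P_{\beta^\sharp}$ is unimodular of length $N$. If $f$ is a Schwartz function, Poisson summation and \eqref{chirp} give
\begin{equation}\label{poisson}
P_f(\theta)=A\sum_{l\in\ZZ}e(-\alpha(\theta+l))\,\big(c\,\overline{Uf}\big)(A(\theta+l)).
\end{equation}
In particular, up to a negligible function,
\begin{equation}\label{Pbeta}
P_\beta(\theta)=A\,e(N\theta^2/2-\alpha\theta)\,\beta(A\theta),\qquad0\le\theta\le1 .
\end{equation}
From \eqref{Pbeta}, \eqref{samples} and Parseval's identity, we obtain
\begin{equation}\label{close}
\big\||P_\beta|-A\big\|_2^2\lessapprox A/L,\qquad\|P-P_\beta\|_2^2\lessapprox A/L .
\end{equation}
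Since $A/L\lessapprox N^{1/3}$, the first assertion follows.

For the second, write $P=P_\beta+P_{E_1+E_1^\vee}+P_{E_2+E_2^\vee}$. The first term is $O(A)$ by \eqref{Pbeta}. The second is $\lessapprox A$ by Theorem \ref{corner}(vi), since all but $O(1)$ terms of \eqref{poisson} have a negligible sum. The third is $\lessapprox A$ by \eqref{samples}.
\end{proof}

\begin{corollary}\label{littlewood}
For every $\epsilon>0$ and $N\ge1$, there is a unimodular polynomial $P$ of length $N$ such that
\[
\|P\|_4^4-N^2\le C_\epsilon N^{4/3+\epsilon}
\qquad\text{and}\qquad
\sqrt N-\|P\|_1\le C_\epsilon N^{-1/6+\epsilon}.
\]
\end{corollary}

\begin{proof}
Since $\|P\|_2^2=N$, we have
\begin{align*}
\|P\|_4^4-N^2&=\big\||P|^2-N\big\|_2^2\le\big(\|P\|_\infty+\sqrt N\big)^2\,\big\||P|-\sqrt N\big\|_2^2,\\
\sqrt N-\|P\|_1&=\frac1{2\sqrt N}\,\big\||P|-\sqrt N\big\|_2^2 .
\end{align*}
Now apply Theorem \ref{flat} with $\epsilon/3$.
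\end{proof}

In the language of sequence design, the merit factor $N^2/(\|P\|_4^4-N^2)$ of a unimodular sequence can thus be at least $c_\epsilon N^{2/3-\epsilon}$. For the sequences in \cite{L} and \cite{S}, it has order $N^{1/2}$.

\section{Bohr inequalities near the boundary}

We now pass from functions which are almost unimodular to functions bounded by one. We use the classical correction by an outer function, in a form which keeps the loss quadratic. Fix a smooth function $\omega$ on $[0,\infty)$ which is constant near $0$ and satisfies $\omega(t)\ge\log t$, with equality for $t\ge1/2$. The conjugate function of $v$ is denoted by $\tilde v$.

\begin{lemma}\label{outer}
Let $g,\varphi\in L^2(\TT)$ satisfy $\|\varphi\|_2=1$, $\||g|-1\|_2\le\eta$ and $\|g-\varphi\|_2\le\eta$. Let $\sigma:\TT\to[-1,1]$ be measurable, and put
\[
v:=\omega(|g|),\qquad f:=g\exp(-v-i\sigma\tilde v).
\]
Then $|f|\le1$ and $\re\langle f,\varphi\rangle\ge1-C\eta^2$, where $C$ is absolute.
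\end{lemma}

\begin{proof}
We have $|f|\le1$, with equality outside the set $\{|g|<1/2\}$. This set has measure at most $4\eta^2$, so $\|f\|_2^2\ge1-4\eta^2$. Since $\omega(t)\lesssim|t-1|$, we have $\|\tilde v\|_2\le\|v\|_2\lesssim\eta$. Moreover,
\[
|f-g|\le|\tilde v|+|ge^{-v}-g|\le|\tilde v|+2\big||g|-1\big| .
\]
Hence $\|f-\varphi\|_2\lesssim\eta$. It remains to use $2\re\langle f,\varphi\rangle=\|f\|_2^2+1-\|f-\varphi\|_2^2$.
\end{proof}

For polynomials, both ends of the spectrum have to be preserved. We use the analytic correction where the local frequency is low, and the antianalytic one where it is high.

\begin{theorem}\label{sidon}
For every $\epsilon>0$ and $N\ge1$,
\[
\sqrt N-C_\epsilon N^{-1/6+\epsilon}\le S(N)\le\sqrt N .
\]
\end{theorem}

\begin{proof}
We keep \eqref{choice} and the notation from the proof of Theorem \ref{flat}. Let $g$ be the part of $P_\beta/A$ with frequencies $0,\dots,N-1$. The remaining part is negligible. By \eqref{close}, Lemma \ref{outer} applies to $g$ and $\varphi=P/A$, with $\eta^2\lessapprox1/(AL)$. Take for $\sigma$ a fixed smooth function on $[0,1]$ which equals $1$ on $[0,1/3]$ and $-1$ on $[2/3,1]$. The resulting function $f$ satisfies $|f|\le1$ and
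\begin{equation}\label{pair}
A-\re\langle f,P\rangle\lessapprox1/L .
\end{equation}
We show that $f$ is uniformly within a negligible distance of a polynomial of degree less than $N$.

Put $Z:=AX\le NL^{-\epsilon}$. By \eqref{Pbeta} and Theorem \ref{corner}(iii), we can write $g(\theta)=e(N\theta^2/2)s(\theta)$ on $[0,1]$, with $s^{(p)}\lesssim Z^p$ for $p\ge0$. The map $z\mapsto\omega(|z|)$ is smooth, so $v^{(p)}\lesssim Z^p$. The elementary estimate $\|\tilde\phi\|_\infty\lesssim\|\phi\|_\infty\log Z+\|\phi'\|_\infty/Z$ then gives $\tilde v^{(p)}\lesssim Z^p\log N$.

Let $\theta_0:=1/(AL)$. Choose a smooth function $0\le\kappa\le1$, compactly supported in $(0,1)$ and equal to one on $[\theta_0,1-\theta_0]$, with $\kappa^{(p)}\lesssim Z^p$. Set $f_\pm:=g\exp(-v\mp i\tilde v)$. Then
\begin{equation}\label{split}
\kappa f=f_\pm-(1-\kappa)f_\pm+\kappa(f-f_\pm).
\end{equation}
The spectrum of $f_+$ lies in $[0,\infty)$, and that of $f_-$ in $(-\infty,N-1]$. By \eqref{Pbeta}, $g$ is negligible where $\kappa\ne1$. Hence the smooth periodic functions $(1-\kappa)f_\pm$ are negligible, and so is the sum of the moduli of their Fourier coefficients.

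The function $\kappa(f-f_+)$ is supported in $[1/3,1)$. It is the product of $e(N\theta^2/2)$ and a function whose $p$-th derivative is $\lesssim(Z\log N)^p$. For $n<0$, the phase $N\theta^2/2-n\theta$ has derivative at least $N/3+|n|$ there. Repeated integration by parts shows that the $n$-th Fourier coefficient is
\[
\lesssim\Big(\frac{Z\log N}{N+|n|}\Big)^p\qquad\text{for every }p .
\]
The same bound holds for $\kappa(f-f_-)$ and $n\ge N$, since that function is supported in $(0,2/3]$.

Use \eqref{split} with the upper sign for $n<0$ and the lower sign for $n\ge N$. It follows that the Fourier coefficients of $\kappa f$ outside $\{0,\dots,N-1\}$ have a negligible absolute sum. Also $\|f-\kappa f\|_\infty$ is negligible. Discarding those coefficients, we obtain a polynomial $f_0$ of degree less than $N$ for which $\|f-f_0\|_\infty$ is negligible. Since $\sum_n|\widehat{f_0}(n)|\ge\re\langle f_0,P\rangle$, the lower bound follows from \eqref{pair}. The upper bound is the Cauchy--Schwarz inequality.
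\end{proof}

For $\fm(r)$, the coefficients have to decay geometrically, so the quadratic phase must be bent away from the edge. If $\Phi$ is smooth and $\Phi''>0$, define
\[
(T_\Phi a)(\xi):=e(1/8)\,\frac{a(x)}{\sqrt{\Phi''(x)}}\,e(\Phi(x)-x\xi),\qquad\xi=\Phi'(x),
\]
and set $T_\Phi a=0$ outside the range of $\Phi'$. We need the method of stationary phase in the following form.

\begin{lemma}\label{stationary}
Let $a$ be supported in an interval $I$ of length $\ell$, with $a^{(p)}\lesssim\ell^{-p}$ for $p\ge0$. Suppose that $\Phi''\asymp\mu$ and $\Phi^{(p)}\lesssim\mu\ell^{2-p}$, $p\ge2$, on the concentric interval $2I$, where $\mu\ell^2\ge1$. Then
\[
\big\|\widehat{a\,e(\Phi)}-T_\Phi a\big\|_2\lesssim\mu^{-1}\ell^{-3/2}.
\]
\end{lemma}

\begin{proof}
After rescaling $I$ to unit length, the large parameter is $\mu\ell^2$. For $\xi\in\Phi'(\frac32I)$, the one-term stationary phase expansion \cite[Theorem 7.7.5]{H} has main term $T_\Phi a(\xi)$ and uniform error $O(\ell(\mu\ell^2)^{-3/2})$. This range of $\xi$ has length $O(\mu\ell)$.

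For the remaining $\xi$, we have $T_\Phi a(\xi)=0$, and the distance $d$ from $\xi$ to $\Phi'(I)$ is $\gtrsim\mu\ell$. Two integrations by parts bound the Fourier transform by $O(\ell(\ell d)^{-2})$. Squaring and integrating both bounds gives the result.
\end{proof}

\begin{theorem}\label{majorant}
For every $\epsilon>0$ and $0\le r<1$,
\[
\frac1{\sqrt{1-r^2}}-C_\epsilon(1-r)^{1/10-\epsilon}\le\fm(r)\le\frac1{\sqrt{1-r^2}} .
\]
\end{theorem}

\begin{proof}
Only the lower bound for $r$ near $1$ needs proof. Define $A$ by $r=\exp(-1/(2A^2))$, and this time take $L:=\lfloor A^{1/5}\rfloor$. Then $1/L\asymp(1-r)^{1/10}$, $X=o(A)$, and $X^3/A^2\lessapprox1/L$.

Fix a smooth nondecreasing function $\psi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define $\Phi$ on $(-\infty,A)$ by $\Phi(0)=0$ and
\[
\Phi'(x):=x+\psi\Big(\frac x{2X}\Big)\Big(A\log\frac A{A-x}-x\Big).
\]
Then $\Phi(x)=x^2/2$ for $x\le2X$, and $\Phi''(x)=1+O(X/A)$ for $x\le4X$. Also,
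\begin{equation}\label{profile}
\Phi''(x)=\frac A{A-x}=e^{\Phi'(x)/A}\qquad\text{for }x\ge4X .
\end{equation}
In particular, $\Phi'$ is an increasing bijection onto $\RR$. With $b$ as in Theorem \ref{corner}, put
\[
u(x):=\psi(x/X),\qquad a(x):=u(x)\,\psi(L(A-x)),\qquad G:=c\,(b-u)+a\,e(\Phi).
\]
We have $G=cb$ on $(-\infty,2X]$, while $b-u$ is negligible on $[2X,\infty)$. Consequently,
\begin{equation}\label{Gmod}
\big\||G|-\one_{[0,A]}\big\|_2^2\lessapprox1/L .
\end{equation}

We next estimate $\widehat G$. By \eqref{chirp} and Theorem \ref{corner}(i),
\[
\widehat G=e(1/8)\,\bar c\,(\bar b-Uu)+\widehat{a\,e(\Phi)} .
\]
Here $\|Uu-u\|_2\lesssim\|u''\|_2\lesssim X^{-3/2}$. Split $a$ by a smooth dyadic partition of unity into pieces whose supports have length $\ell$ comparable to a small fixed multiple of $\min(x,A-x)$. Lemma \ref{stationary} applies to each piece. In the left half of $[0,A]$ we take $\mu=1$, with $\ell\gtrsim X$. In the right half we take $\mu=A/\ell$, with $\ell\gtrsim1/L$. The errors sum to $O(X^{-3/2}+L^{1/2}/A)$. Hence
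\[
\|\widehat G-H\|_2^2\lesssim1/L,\qquad\text{where }\ H:=e(1/8)\,\bar c\,(\bar b-u)+T_\Phi a .
\]

For $\xi\le2X$, we have $T_\Phi a=e(1/8)\bar cu$, and so $|H|=|b|$. For $\xi=\Phi'(x)\ge2X$, the modulus $|H(\xi)|$ is $a(x)\Phi''(x)^{-1/2}$, up to an error at most $|b(\xi)-1|$. Let $\rho(\xi):=e^{-\xi/(2A)}\one_+(\xi)$. On $[0,\Phi'(4X)]$, an interval of length $O(X)$, both $\rho(\xi)$ and $\Phi''(x)^{-1/2}$ are $1+O(X/A)$. Beyond that interval they coincide, by \eqref{profile}. Since $d\xi=\Phi''(x)\,dx$, the cutoff of $a$ near $A$ contributes at most $2/L$ to the squared error. Using Theorem \ref{corner}(iv), we conclude that
\begin{equation}\label{Ghat}
\big\||\widehat G|-\rho\big\|_2^2\lessapprox\frac1L+\frac{X^3}{A^2}\lessapprox\frac1L .
\end{equation}

By \eqref{Gmod} and Plancherel's theorem, \eqref{Ghat} holds also for $G_0:=G\one_{[0,A]}$. For $0<\alpha<1$, the function $g_0(\theta):=e(-\alpha\theta)G(A\theta)$ on $[0,1)$ has Fourier coefficients $A^{-1}\widehat{G_0}(x_n)$, where $x_n=(n+\alpha)/A$. By \eqref{average}, we can choose $\alpha$ so that
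\[
\sum_{n\in\ZZ}\Big(|\widehat{g_0}(n)|-\frac{\rho(x_n)}A\Big)^2\lessapprox\frac1{AL}.
\]
Note that $\rho(x_n)=r^{n+\alpha}$ for $n\ge0$, and $\rho(x_n)=0$ for $n<0$. Let $g$ be the function whose Fourier coefficients have moduli $\rho(x_n)/A$ and the same arguments as those of $g_0$. It is analytic in a neighborhood of the closed disc. The last estimate and \eqref{Gmod} show that $\eta:=\||g|-1\|_2$ satisfies $\eta^2\lessapprox1/(AL)$.

Put $\varphi:=g/\|g\|_2$. Then $\|g-\varphi\|_2\le\eta$, and $|\widehat\varphi(n)|=\sqrt{1-r^2}\,r^n$ for $n\ge0$. Lemma \ref{outer}, with $\sigma=1$, provides an analytic function $f$ with $\|f\|_\infty\le1$ and
\[
\sum_{n\ge0}|\widehat f(n)|\,r^n\ge\frac{\re\langle f,\varphi\rangle}{\sqrt{1-r^2}}
\ge\frac1{\sqrt{1-r^2}}-CA\eta^2 .
\]
Since $A\eta^2\lessapprox1/L\asymp(1-r)^{1/10}$, the theorem follows.
\end{proof}

\end{document}
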